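\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\newtheorem*{xque}{Question}
\newtheorem*{xexa}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{The leaves of closed uni-leaf foliations on the open $3$-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which surfaces can be all the leaves of a complete closed foliation on the open $3$-ball? We show that they are exactly the orientable surfaces of genus $0$ or $\infty$ with at least one planar end. We also construct one complete closed foliation that has every connected open orientable surface as a leaf. All the foliations we construct are real analytic.
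\end{abstract}

\maketitle

\section{Introduction and statement of results}

We study which surfaces occur as leaves of foliations on the open unit ball $\B^n\subset\R^n$. A foliation on $\B^n$ is \emph{closed} if each leaf is a closed subset of $\B^n$. It is \emph{complete} if the Euclidean metric induces a complete metric on each leaf, and \emph{uni-leaf} if any two leaves are diffeomorphic. Smooth means $C^\infty$.

Cantwell and Conlon \cite{CC} realized every open surface as a leaf in a compact $3$-manifold. Hector and Bouma \cite{HB} realized every open orientable surface as a leaf in $\R^3$; see also \cite{HP}. Complete closed holomorphic foliations of the ball were constructed by Alarc\'on \cite{A}, and Alarc\'on and Forstneri\v{c} \cite{AF} found one whose leaves are all disks. Inaba and Masuda \cite{IM} took up the real case. They proved that every connected open orientable surface is a leaf of a complete closed smooth foliation on $\B^3$ \cite[Theorem 1.1]{IM}, and they asked when the foliation can be uni-leaf.

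Let $\E$ be the space of ends of a connected open orientable surface. An end is \emph{planar} if it has a neighborhood of genus $0$. The other ends form a closed subset $\E^*$. The genus and the pair $(\E,\E^*)$ determine the surface up to diffeomorphism \cite{R}. In \cite[Theorem 1.2]{IM}, uni-leaf foliations are obtained for surfaces of genus $0$ or $\infty$ under a \emph{self-similarity} hypothesis. It requires, in particular, that $\E$ be a wedge of two copies of itself and that every nonplanar end be a limit of isolated planar ends. To our knowledge, this has remained the best result on the question. Our first theorem gives the full answer.

\begin{Thm}\label{uni}
For a connected surface $\Sigma$ without boundary, the following are equivalent.
\begin{itemize}
\item[(a)] There is a codimension $1$ closed smooth foliation on $\B^3$ all of whose leaves are diffeomorphic to $\Sigma$.
\item[(b)] $\Sigma$ is orientable, its genus is $0$ or $\infty$, and it has at least one planar end.
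\item[(c)] There is a real analytic submersion of $\B^3$ onto $\R$ all of whose fibers are complete and diffeomorphic to $\Sigma$.
\end{itemize}
\end{Thm}

\begin{xexa}
The plane is the only surface with finitely many ends covered by \cite[Theorem 1.2]{IM}. Theorem \ref{uni} covers every open surface of genus $0$, and every orientable surface of infinite genus with one point removed. In particular, self-similarity is not necessary, which answers the second question in \cite[\S4]{IM}. On the other hand, the theorem excludes the punctured torus. It also excludes the Loch Ness monster, that is, the orientable surface with one end and infinite genus.
\end{xexa}

The next two theorems strengthen \cite[Theorem 1.1]{IM}. The first shows that, when one diffeomorphism type of leaves is impossible, two suffice.

\begin{Thm}\label{two}
For every connected open orientable surface $\Sigma$, there is a real analytic submersion $f$ of $\B^3$ onto $\R$, with complete connected fibers, such that $f^{-1}(t)$ is diffeomorphic to $\Sigma$ for all $t\notin\Z$. The fibers over $\Z$ have genus $0$ and are mutually diffeomorphic.
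\end{Thm}

\begin{Thm}\label{all}
There is a real analytic submersion of $\B^3$ onto $\R$, with complete connected fibers, such that every connected open orientable surface is diffeomorphic to one of its fibers.
\end{Thm}

\begin{xrem}
Alvarez, Brum, Mart\'inez and Potrie \cite{ABMP} realized all these surfaces in one minimal lamination, and they report that Blanc had announced a similar result. Gusm\~ao and Meni\~no Cot\'on \cite{GM} realized any countable family of them in a minimal foliation of a closed $3$-manifold. As in \cite{ABMP}, we organize all surfaces along the branches of a tree.
\end{xrem}

\begin{xrem}
The foliations of \cite{IM} are smooth. The idea of making them analytic by approximation is stated there without proof.
\end{xrem}

The proofs rest on two arguments.

(1) We attach countably many simple pieces to a half-space, along disjoint open subsets of its boundary plane. The result is always $\R^3$, and each level surface can be read off from a diagram of arches (\S3). The pieces create unwanted punctures at certain levels. The main work is to absorb these punctures or, if $\Sigma$ has only finitely many planar ends, to arrange that they occur one at a time (\S4).

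(2) If $\Sigma$ has no planar end or has finite genus, then its handles cannot disappear as we pass from leaf to leaf. A homological form of Novikov's vanishing cycle argument \cite{N} then shows that there are no handles (\S5).

\section{Making the fibers complete}

We use the real labyrinth of \cite[\S2]{IM}, which is modeled on \cite{AF}. We include a proof of the version we need.

\begin{Prop}\label{complete}
Let $M$ be a real analytic manifold diffeomorphic to $\R^n$, and let $F:M\to\R^q$, $1\le q<n$, be a surjective real analytic submersion. Then there is a real analytic diffeomorphism $\Psi:\B^n\to M$ such that all fibers of $F\circ\Psi$ are complete.
\end{Prop}

\begin{proof}
Take a smooth diffeomorphism $\Psi_0:\B^n\to M$ and put $u=|F\circ\Psi_0|$. Since $u$ is unbounded, there are points $p_k$ with $1/2<|p_1|<|p_2|<\cdots\to1$ and $u(p_k)>k$. Let $S_k$ be the sphere through $p_k$ centered at the origin, and put
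$$\Gamma_k=\{x\in S_k\mid (-1)^kx_n\le |p_k|/2\}.$$
This is a round disk in $S_k$, so an isotopy of $S_k$ carries it into a neighborhood of $p_k$ on which $u>k$. Spread these isotopies over pairwise disjoint thin shells around the spheres, and compose with $\Psi_0$. We obtain a smooth diffeomorphism $\Psi:\B^n\to M$ such that
\begin{equation}\label{lab}
|F\circ\Psi|>k\quad\text{on }\Gamma_k\quad\text{for every }k.
\end{equation}
The diffeomorphisms satisfying \eqref{lab} form an open set in the strong $C^1$ topology. Real analytic maps are dense in this topology, by the Grauert--Morrey--Whitney approximation theorem (see \cite[Chapter 2, \S\S1 and 5]{H}). So we may take $\Psi$ analytic.

By \eqref{lab}, a fiber $L$ of $F\circ\Psi$ misses $\Gamma_k$ for all large $k$. As $L$ is closed, a path in $L$ that leaves every compact subset of $L$ meets $S_k-\Gamma_k$ for all large $k$. Two consecutive sets of this form are at distance at least $1/2$. Hence the path has infinite length, and $L$ is complete.
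\end{proof}

From now on it is enough to construct analytic submersions on manifolds diffeomorphic to $\R^n$, without regard to any metric.

\section{Realizing families of surfaces as fibers}

We begin with a variant of \cite[Proposition 3.2]{IM}.

\begin{Lem}\label{vert}
Let $N$ be a smooth manifold, possibly with boundary. An open set $P\subset N\times\R$ that meets each line $\{z\}\times\R$ in a nonempty interval is diffeomorphic to $N\times\R$.
\end{Lem}

\begin{proof}
A partition of unity gives a smooth function $\sigma:N\to\R$ whose graph lies in $P$. Fix a product metric. Take a smooth function $\rho\ge1$ on $P$ that is at least the reciprocal of the distance to the complement of $P$. Then $(z,t)\mapsto\bigl(z,\int_{\sigma(z)}^t\rho(z,s)\,ds\bigr)$ is a diffeomorphism onto $N\times\R$, because the integral diverges at both ends of each interval.
\end{proof}

\medskip\noindent
{\bf Pockets.}
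We use coordinates $(x,y,t)$ on $\R^3$ and call $t$ the time. Put $H=\{(x,y)\mid y<0\}$. For a bounded interval $I$ of the $x$-axis, let $D(I)$ be the part in $\{y\ge0\}$ of the disk with diameter $I$. The disk is taken open if $I$ is open and closed if $I$ is closed.

A \emph{pocket} is a relatively open subset $P$ of $D(I)\times\R$, with $I$ open, that meets every line $\{z\}\times\R$, $z\in D(I)$, in a nonempty interval. Its \emph{base} is $P\cap\{y=0\}$. The set $(H\times\R)\cup P$ is open in $\R^3$.

Let $P_1,P_2,\dots$ be pockets with pairwise disjoint bases. Let $M$ be the space obtained by gluing the sets $(H\times\R)\cup P_i$ along $H\times\R$. Thus different pockets are disjoint in $M$, even if they overlap in $\R^3$.

\begin{Prop}\label{R3}
The space $M$ is a real analytic manifold diffeomorphic to $\R^3$, and $t:M\to\R$ is a surjective real analytic submersion.
\end{Prop}

\begin{proof}
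The natural map $M\to\R^3$ is a local homeomorphism. Since the bases are disjoint, two distinct points with the same image lie in the parts $\{y>0\}$ of different pockets. These parts are disjoint open subsets of $M$. So $M$ is Hausdorff, and it inherits an analytic structure in which $t$ is a surjective submersion.

Let $M_n\subset M$ be the open set $(H\times\R)\cup P_1\cup\dots\cup P_n$, and let $B$ be the base of $P_{n+1}$. Then $M_n\cup B$ is a manifold with interior $M_n$ and boundary $B$. By Lemma \ref{vert}, $P_{n+1}$ is a closed half-space with boundary $B$. Thus $M_{n+1}$ is obtained from $M_n\cup B$ by attaching an external collar $B\times[0,\infty)$, and so it is homeomorphic to $M_n$. Hence $M$ is an increasing union of open $3$-cells. By Brown's theorem \cite{B}, such a union is homeomorphic to $\R^3$. Finally, homeomorphic smooth $3$-manifolds are diffeomorphic \cite{Mu}.
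\end{proof}

\medskip\noindent
{\bf Diagrams.}
Next we describe the surfaces that will appear as fibers of $t$. Let $I$ be a bounded open interval. A \emph{tab} is a set $D(I)$, and its \emph{foot} is $I$. An \emph{arch} is a set $D(I)-D(J)$, where $J\subset I$ is a concentric compact interval of positive length. Its \emph{feet} are the two components of $I-J$. Two arches \emph{cross} if their feet alternate on the $x$-axis.

Consider a countable family of tabs and arches with pairwise disjoint feet, in which each arch crosses at most one other. An arch that crosses no other is a \emph{hole}, and a pair of crossing arches is a \emph{handle}. Tabs, holes and handles are called \emph{items}. The \emph{span} of an item is the smallest interval containing its feet. For two different items, either the spans are disjoint, or the span of one lies between two consecutive feet of the other. In the latter case we say that the first lies \emph{under} the second. The family is a \emph{diagram} if each item lies under only finitely many items. The \emph{surface of the diagram} is obtained by gluing the sets $H\cup A$ along $H$, where $A$ runs over the tabs and arches.

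The \emph{parent} of an item is the innermost hole under which it lies. If there is no such hole, the parent is an additional symbol, called the \emph{root}. The root and the holes are the vertices of a rooted tree $T$.

For any countable rooted tree $T$, let $\overline T$ be the set of finite or infinite injective edge paths starting at the root. We identify a finite path with its last vertex. The \emph{cone} of a vertex $v$ is the set of paths through $v$. We give $\overline T$ the topology generated by the cones and their complements. Then $\overline T$ is compact, metrizable and totally disconnected, and the vertices are dense in it. Its isolated points are the vertices with finitely many children.

\begin{Lem}\label{read}
The surface $S$ of a diagram is connected, open and orientable, and its genus is the number of handles. Its space of ends is $\overline T$, where a hole corresponds to the end reached by approaching its inner semicircle. An end is nonplanar if and only if, for each neighborhood $U$ of it in $\overline T$, infinitely many handles have their parent in $U$.
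\end{Lem}

\begin{proof}
The surface is connected and is immersed in $\R^2$, so it is open and orientable. Number the items so that each comes after all those under which it lies. Let $S_n$ be the union of $H$ and the first $n$ items; the sequence is eventually constant if the diagram is finite. Let $V_n$ consist of the root and the holes in $S_n$.

By induction, $S_n$ is the interior of a compact surface whose boundary circles correspond to $V_n$, and an interval of the $x$-axis that misses the feet in $S_n$ lies on the circle of the innermost hole of $S_n$ over it, or on that of the root if there is none. Indeed, the span of the next item is such an interval, and it lies on the circle of the parent of that item. Attaching a tab changes nothing. Attaching a hole adds an untwisted band, which splits that circle in two; the new circle consists of the inner semicircle and its diameter. Attaching a handle raises the genus by one and leaves the circle connected.

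Choose compact subsurfaces $K_n\subset S_n$ such that $S_n-\Int K_n$ is a collar $\partial K_n\times[0,\infty)$, with $K_n\subset\Int K_{n+1}$ and $\bigcup K_n=S$. Then $K_{n+1}-\Int K_n$ has one component for each boundary circle of $K_n$. The component at the parent of the new item is an annulus, a pair of pants or a twice holed torus, according as the item is a tab, a hole or a handle. The other components are annuli.

It follows that the components of $S-K_n$ correspond to $V_n$. Inclusion induces the retraction $V_{n+1}\to V_n$ that sends a new hole to its parent. The inverse limit of these retractions is $\overline T$. The genus of the component corresponding to $v\in V_n$ is the number of handles outside $S_n$ whose parent retracts to $v$. All the assertions follow.
\end{proof}

\begin{Lem}\label{tree}
Let $E$ be a nonempty compact totally disconnected metric space, and let $E^*\subset E$ be closed. There are a countable rooted tree $T$ and a homeomorphism $\overline T\cong E$ such that the vertices lying in $E^*$ are dense in $E^*$. Moreover, every connected open orientable surface is diffeomorphic to the surface of a diagram without tabs.
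\end{Lem}

\begin{proof}
We construct $T$ together with a nonempty compact open set $U_v$ for each vertex $v$, starting with $E$ at the root. Given $U_v$, choose $x_v\in U_v$, and take it in $E^*$ if possible. Partition $U_v-\{x_v\}$ into countably many (possibly zero) nonempty compact open sets of diameter less than $2^{-d}$, where $d$ is the depth of $v$. These sets define the children of $v$.

Send a vertex $v$ to $x_v$, and an infinite path to the common point of the sets $U_v$ along it. This is a bijection $\overline T\to E$ that takes the cone of $v$ onto $U_v$. Its inverse is continuous and $E$ is compact, so it is a homeomorphism. If a point of $E^*$ corresponds to an infinite path, then the points $x_v$ along the path lie in $E^*$ and converge to it.

Given a surface, apply this to $(\E,\E^*)$. If the genus is infinite, assign infinitely many handles to each vertex in $\E^*$. If it is a finite number $g$, assign $g$ handles to the root. Draw the children and the handles of each vertex side by side, under the corresponding hole if the vertex is not the root. By Lemma \ref{read}, the resulting diagram has the required genus and ends.
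\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take a diagram without tabs for $\Sigma$, with all feet in $I=(0,1)$. Color the holes and one arch of each handle red, and color the remaining arches blue. Arches of the same color do not cross, so they are disjoint in the plane. Let $R$ and $B$ be the unions of the red and of the blue arches, and put
\begin{align*}
P^-&=\bigl(D(I)\times(-1,0)\bigr)\cup\bigl(R\times(-1,1)\bigr),\\
P^+&=\bigl(D(I)\times(1,2)\bigr)\cup\bigl(B\times(0,2)\bigr).
\end{align*}
These are pockets with disjoint bases. Form $M$ from their translates by $(2n,0,n)$, $n\in\Z$.

For $n<t<n+1$, the fiber is given by the $n$-th translate of the diagram and two tabs. So it is diffeomorphic to $\Sigma$. For $t=n$, it is given by the red arches of the $n$-th translate and the blue arches of the $(n-1)$-st. This diagram has no handles, and it does not depend on $n$ up to translation. Propositions \ref{R3} and \ref{complete} complete the proof.
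\end{proof}

\medskip\noindent
{\bf Cups, caps and clasps.}
The remaining constructions use three kinds of \emph{pieces}. Each piece has a \emph{window}, an open rectangle in $\{y=0\}$ that misses the bases of its pockets.

A \emph{cup} with \emph{lifetime} $[a,c)$, where $a<c\le\infty$, is a pocket
$$\bigl(D(I)\times(s,c)\bigr)-\bigl(D(J)\times[a,c)\bigr),\qquad s<a,$$
with $I$ and $J$ as in the definition of an arch. Its slice at time $t$ is a tab for $s<t<a$, an arch for $t\in[a,c)$, and empty otherwise. Its window is $\Int J\times(a,c)$.

A \emph{cap} is the image of a cup under $t\mapsto-t$, so its lifetime has the form $(b,c]$. For a cup or a cap, the endpoint that belongs to the lifetime is called the \emph{critical time}.

A \emph{clasp} with times $(a,b,c)$, where $a\le b<c$ are real numbers, consists of two pockets. Up to translation and dilation in $(x,y)$, they are
\begin{itemize}
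\item a cup with lifetime $[a,c)$, $I=(0,5)$ and $J=[1,4]$;
\item a cap with lifetime $(b,c]$, $I=(2,7)$ and $J=[3,6]$.
\end{itemize}
Both slices are nonempty only for $b<t<c$, and then they are crossing arches with disjoint feet. So the two bases are disjoint. The clasp gives one hole for $t\in[a,b]\cup\{c\}$, a handle for $t\in(b,c)$, and at most a tab at other times. Its window is $(1,2)\times(a,c)$; we do not use the windows of its two members. If $a=b$, we speak of a clasp \emph{over} $(a,c)$.

We start with the \emph{root window} $(0,1)\times\R$. To \emph{place} a piece in a window $I\times(p,q)$ means to choose it with its bases in $I'\times(p,q)$, where $I'\subset I$ is an open interval disjoint from those used for the other pieces placed in that window. This can be done whenever the lifetimes of the piece lie in $(p,q)$. In each window we fix infinitely many disjoint intervals $I'$, and at each step we leave infinitely many unused. So there is always room for countably many more pieces.

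Suppose that countably many pieces are placed, each in the root window or in the window of an earlier piece. Then all bases are disjoint, so Proposition \ref{R3} applies. At each time the slices form a diagram, in which an item lies exactly under the items given by the pieces whose windows contain its feet. Note that at its critical time a pocket gives a hole with nothing under it. We call this a \emph{critical hole}. By Lemma \ref{read}, it is an isolated planar end of the fiber.

\begin{proof}[Proof of Theorem \ref{all}]
A \emph{word} is a finite or infinite sequence of instructions, the $i$-th of which is ``wait'', ``add a hole with parent $j$'' or ``add a handle with parent $j$''. Here either $j=0$, which stands for the root, or $j<i$ is the position of an instruction that adds a hole. There are countably many finite words. For each nonempty finite word $w$, choose an interval $Q_w=[a_w,c_w]$ with $a_w<c_w$. We require that different words of equal length have disjoint intervals, and that $Q_{w'}\subset\Int Q_w$ when $w'$ properly extends $w$.

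If the last instruction of $w$ adds a hole with parent $j$, take a cup with lifetime $[a_w,c_w)$. If it adds a handle with parent $j$, take a clasp over $(a_w,c_w)$. Place this piece in the window of the cup belonging to the prefix of $w$ of length $j$, or in the root window if $j=0$. All fibers of the resulting manifold are connected, by Lemma \ref{read}.

Given $\Sigma$, list the holes and handles of a diagram for it, each after its parent. This gives an infinite word, padded with ``wait'' if necessary. Choose $t$ in the intersection of the intervals $Q_w$ of its finite prefixes. Then $t$ is interior to these intervals and lies in no other $Q_w$. So the diagram at time $t$ has the prescribed holes, handles and parents, and its other items are tabs. The fiber is therefore diffeomorphic to $\Sigma$. Now apply Propositions \ref{R3} and \ref{complete}.
\end{proof}

\section{Constructing uni-leaf foliations}

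Here we prove that (b) implies (c) in Theorem \ref{uni}. Two examples show the mechanism.

\begin{xexa}
Place in the root window a cup with lifetime $[n,n+1)$ for each $n\in\Z$. At each time there is exactly one hole, so every fiber is an annulus.
\end{xexa}

\begin{xexa}
Place in the root window a clasp over $(-n,n)$ for each $n\ge1$. Every fiber is a Loch Ness monster, except that it has one puncture when $t$ is a nonzero integer. The remaining times form an open set. Partition each of its components into intervals of the form $[a,c)$, and place in the root window a cup with each of these lifetimes. Now every fiber is a Loch Ness monster with exactly one puncture.
\end{xexa}

The shift used in the next proof is the one in \cite[Lemma 4.1]{IM}.

\begin{Lem}\label{absorb}
Let $(E,E^*)$ be as in Lemma {\rm\ref{tree}}, and suppose that $E-E^*$ is infinite.
\begin{itemize}
\item[(1)] If $E-E^*$ has infinitely many isolated points, then $(E\sqcup F,E^*)\cong(E,E^*)$ for every finite set $F$.
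\item[(2)] Otherwise, $(E\sqcup C,E^*)\cong(E,E^*)$ for a Cantor set $C$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) Take distinct isolated points $p_1,p_2,\dots$ of $E-E^*$ that converge in $E$. Let $r=|F|$. Send $F$ to $\{p_1,\dots,p_r\}$, send $p_i$ to $p_{i+r}$, and fix all other points.

(2) Deleting the isolated points from $E-E^*$ leaves a nonempty open set without isolated points. It contains a Cantor set $C'$ that is open in $E$, and $C'\sqcup C\cong C'$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(c)} in Theorem \ref{uni}]
By Proposition \ref{complete}, we need only an analytic submersion onto $\R$, on a manifold diffeomorphic to $\R^3$, with all fibers diffeomorphic to $\Sigma$. There are three cases. In the last two, the manifold is provided by Proposition \ref{R3}.

\medskip\noindent
{\bf The case of genus $0$.}
We may assume that $\Sigma$ is a bounded domain $D\subset\R^2$ containing the origin. Choose $\lambda>1$ with $D\subset\lambda D$, and put
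$$\Omega=\bigcup_{n\in\Z}\lambda^{-n}D\times(-\infty,n+1).$$
This open set meets each vertical line in a nonempty interval, so it is diffeomorphic to $\R^3$ by Lemma \ref{vert}. Its slice at a time $t\in[n,n+1)$ is $\lambda^{-n}D$.

\medskip\noindent
{\bf The case of infinite genus and infinitely many planar ends.}
Take a diagram for $\Sigma$, with tree $T$. Number its holes and handles together by $i=1,2,\dots$, each after its parent, and put $\varepsilon_i=4^{-i}$. For each $n\in\Z$ we form a \emph{block}, which consists of
\begin{itemize}
\item a cup with lifetime $[n-\varepsilon_i,n+1)$ for each hole $i$;
\item a clasp over $(n-\varepsilon_i,n+1-\varepsilon_i)$ for each handle $i$.
\end{itemize}
Each piece is placed in the window of the cup of its parent in the same block, or in the root window if its parent is the root. This is possible because $\varepsilon_i$ is strictly decreasing.

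Let $t\in[n,n+1)$, and ignore tabs. The $n$-th block gives all the holes of the original diagram, all but finitely many of its handles, and possibly one critical hole coming from a cap. The $(n+1)$-st block gives finitely many holes and handles. The other blocks give nothing. Hence the tree at time $t$ consists of $T$ and a finite set $F$ of \emph{extra} holes, and no vertex of $T$ descends from an extra hole. By Lemma \ref{read}, the fiber has infinite genus and its pair of end spaces is $(\E\sqcup F,\E^*)$. If $\Sigma$ has infinitely many isolated planar ends, we are done by Lemma \ref{absorb}(1).

Otherwise, we shrink the pockets so that the extra ends form a Cantor set. Consider a cup with lifetime $[a,c)$. Let $r_0$ be the radius of $D(J)$, and take $r_1>r_0$ smaller than the radius of $D(I)$. Choose $r_1>r_2>\cdots\to r_0$. On the concentric open semicircle of radius $r_m$ choose a Cantor set $C_m$, in such a way that the sets $C_m$ converge to the top point of $D(J)$.

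Let $r:[a,c)\to[r_0,r_1]$ be nondecreasing and right continuous. From the slice at each time $t\in[a,c)$, delete $\bigcup_{m\ge1}C_m$ and the concentric closed half-disk of radius $r(t)$. The deleted set is closed in the cup, and its slices increase with $t$. So what remains is a pocket, whose base is contained in the old one. Its slice at $t\in[a,c)$ is an arch of inner radius $r(t)$, minus those $C_m$ with $r_m>r(t)$. These are all the $C_m$ if $r(t)=r_0$, finitely many if $r(t)>r_0$, and none if $r(t)=r_1$. Caps are treated symmetrically.

For the cup of a hole $i$ in the $n$-th block, take $r=r_0$ on $[n-\varepsilon_i,n)$ and $r=r_1$ on $[n,n+1)$. For each member of the clasp of a handle $i$, let $r$ vary linearly from $r_0$ at the critical time to $r_1$ at distance $\varepsilon_i$ from it, and let $r=r_1$ on the rest of the lifetime. In the $n$-th block, $r(t)<r_1$ is then possible for the index $i$ only if
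$$t\in[n-\varepsilon_i,n)\cup(n+1-2\varepsilon_i,n+1-\varepsilon_i].$$
So at each time only finitely many arches have $r(t)<r_1$. Also, $r(t)=r_0$ holds exactly for the extra holes.

The new fiber is therefore $S-X$, where $S$ is the surface of a diagram with the same tree and handles as before. The closed set $X\subset S$ is the union of finitely many Cantor sets and, for each $v\in F$, a sequence of Cantor sets converging to the isolated planar end $v$. Since $X$ is totally disconnected, $S-X$ is connected and has infinite genus. Its pair of end spaces is $(\E\sqcup(X\cup F),\E^*)$, where $X\cup F$ is topologized as a subset of the end compactification of $S$. This subset is either empty or a Cantor set. By Lemma \ref{absorb}(2), the fiber is diffeomorphic to $\Sigma$.

\medskip\noindent
{\bf The case of infinite genus and $k$ planar ends, $1\le k<\infty$.}
The planar ends form a finite open subset of $\E$, so they are isolated. Thus $\Sigma$ is determined by $k$ and the nonempty space $\E^*$. No extra puncture can be absorbed now. We first produce $\E^*$, then make its points nonplanar, and finally adjust the number of punctures.

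\smallskip\noindent
{\it Step 1.} We place a countable family of pieces with the following properties.
\begin{itemize}
\item[(i)] Different pockets have different critical times.
\item[(ii)] The set $A$ of finite endpoints of their lifetimes has countable closure.
\item[(iii)] Let $T_t$ be the tree at time $t$, with the critical hole omitted if there is one. Then $\overline{T_t}\cong\E^*$ for every $t$.
\end{itemize}

Suppose first that $\E^*$ has infinitely many isolated points. Take a tree $T$ with $\overline T\cong\E^*$, and use the blocks of the preceding case for this tree, with no handles and no shrinking. The critical times are the numbers $n-\varepsilon_i$, so (i) and (ii) hold. The space $\overline{T_t}$ is the disjoint union of $\E^*$ and a finite set. So (iii) follows from Lemma \ref{absorb}(1), applied to $(\E^*,\emptyset)$.

Suppose next that $\E^*$ has finitely many isolated points. Then it is the disjoint union of a space $Y$ and $m\ge0$ points, where $Y$ is a point or a Cantor set. If $Y$ is a point, it is represented by the root.

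If $Y$ is a Cantor set, we proceed recursively from the root window. In each window, with time interval $(p,q)\ni0$, we place infinitely many cups with lifetimes of the form $[a,q)$, $p<a<0$, and infinitely many caps with lifetimes of the form $(p,c]$, $0<c<q$. The time intervals of the new windows again contain $0$. To choose the critical times, enumerate all these pieces so that each comes after the piece in whose window it is placed. Take the $i$-th critical time different from the earlier ones and of absolute value less than $1/i$. Then (i) and (ii) hold. The vertices of $T_t$ correspond to the windows whose time interval contains $t$. Each of them has infinitely many children in $T_t$: these include all the cups placed in its window if $t\ge0$, and all the caps if $t\le0$. Hence $\overline{T_t}$ has no isolated point, and it is a Cantor set.

It remains to add the $m$ points. Choose $\theta_1,\dots,\theta_m$ so that the sets $\theta_j+\frac12\Z$ are pairwise disjoint and contain none of the critical times used so far. For each $j$ and each $n\in\Z$, place in the root window a clasp with times
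$$(\theta_j+n,\ \theta_j+n+1,\ \theta_j+n+\tfrac32).$$
Properties (i) and (ii) persist. This clasp gives a noncritical hole exactly for $t\in(\theta_j+n,\theta_j+n+1]$. So each $j$ adds exactly one isolated point to $\overline{T_t}$, and (iii) holds.

\smallskip\noindent
{\it Step 2.} In every window from Step 1, including the root window, we place an infinite sequence of clasps. Enumerate all these clasps by $l=1,2,\dots$. Suppose that the $l$-th is to be placed in a window with time interval $(p,q)$. Take it over an interval $(a_l,c_l)$ with $p<a_l<c_l<q$, where $a_l$ and $c_l$ differ from all critical times chosen earlier. We require $a_l<p+1/l$ if $p$ is finite, and $a_l<-l$ otherwise. Likewise, we require $c_l>q-1/l$ if $q$ is finite, and $c_l>l$ otherwise.

Let $Z$ be the set of all critical times from Steps 1 and 2. Each of its elements belongs to exactly one pocket. All its accumulation points lie in $\overline A$, so $\overline Z$ is countable.

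Fix $t$. Each vertex of $T_t$ has a window whose time interval contains $t$, and all but finitely many of the new clasps in that window give handles at time $t$. So each vertex of $T_t$ is the parent of infinitely many handles. By Lemma \ref{read}, all points of $\overline{T_t}\cong\E^*$ are nonplanar ends of the fiber. The new clasps give no noncritical holes. Hence the fiber has exactly one further end, which is planar, if $t\in Z$, and no further end if $t\notin Z$.

\smallskip\noindent
{\it Step 3.} All remaining pieces are placed in the root window. List the points of $\overline Z-Z$ as $\tau_1,\tau_2,\dots$; the list may be finite or empty. Choose distinct numbers $\sigma_l\notin\overline Z$ with $\sigma_l>\max\{\tau_l,l\}$, and place a clasp over each $(\tau_l,\sigma_l)$. The root is already a nonplanar end, so the new handles do not change the type of any fiber. Now the fiber has exactly one planar end if $t$ belongs to the closed set $Z'=\overline Z\cup\{\sigma_l\}_l$, and none otherwise.

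Partition each component of $\R-Z'$ into countably many intervals of the form $[a,c)$, and place a cup with each of these lifetimes. We leave the windows of these cups empty, so each adds one isolated planar end during its lifetime. Every fiber now has exactly one planar end. Finally, place $k-1$ cups with lifetime $[n,n+1)$ for each $n\in\Z$. Every fiber then has infinite genus, $k$ planar ends, and a space of nonplanar ends homeomorphic to $\E^*$. So it is diffeomorphic to $\Sigma$.
\end{proof}

\section{Obstructions to uni-leaf foliations}

Let $\F$ be a codimension $1$ closed smooth foliation on $\R^3$. In this section homology has coefficients in $\Z/2$. For the standard facts on foliations, see \cite{CL}.

Since $\R^3$ is simply connected, there is a vector field transverse to $\F$; we fix one. Each leaf $L$ is properly embedded. So it is orientable and separates $\R^3$ into two components, and along $L$ the vector field always points into the same one. Consequently, an arc transverse to $\F$ meets $L$ at most once. In particular, the holonomy is trivial, and $L$ meets each foliation box in at most one plaque.

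By Reeb's stability argument, each compact connected subsurface $K\subset L$ has a \emph{product neighborhood}. This is an embedding $\varphi:K\times(-\varepsilon,\varepsilon)\to\R^3$ such that $\varphi(x,0)=x$, each curve $\varphi(x,\cdot)$ runs along an orbit of the vector field, and each $\varphi(K\times\{s\})$ lies in a leaf $L_s$. The leaves $L_s$ are distinct. We say that $\varphi(\cdot,s)$ \emph{pushes} $K$ into $L_s$, and we write $z_s\in H_1(L_s)$ for the image of $z\in H_1(K)$. Any larger compact connected subsurface of $L_{s_0}$ can be pushed into $L_s$ for $s$ near $s_0$. This is compatible with $\varphi$, since an orbit meets a leaf at most once.

No leaf is compact. Indeed, a compact leaf would bound a compact region filled by compact leaves with product neighborhoods. The leaf space of that region would be a compact Hausdorff $1$-manifold with exactly one boundary point.

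The next lemma adapts the disk argument of Haefliger and Novikov \cite{N}. For related uses of vanishing cycles in the study of submersions, see \cite{GuM,Me}.

\begin{Lem}\label{nov}
Suppose that a subspace $N(L)\subset H_1(L)$ is given for each leaf $L$. Assume that, for every product neighborhood and every $z\in H_1(K)$, the set $\{s\mid z_s\in N(L_s)\}$ is either empty or all of $(-\varepsilon,\varepsilon)$. Then $N(L)=H_1(L)$ for every $L$.
\end{Lem}

\begin{proof}
Let $\gamma$ be a smooth loop in a leaf. Extend it to a smooth map $h:D^2\to\R^3$ that, on a collar of $\partial D^2$, is given by pushing $\gamma$ into nearby leaves. By Haefliger's general position theorem \cite[Chapter VI]{CL}, we may perturb $h$ away from $\partial D^2$ so that its compositions with the local submersions defining $\F$ are Morse functions. There are then finitely many critical points.

Call a component of the preimage of a leaf a \emph{contour}. The preimage of a leaf is compact, and locally it is a single level set of a Morse function. So all but finitely many contours are circles without critical points. We call these \emph{regular}. A regular contour is \emph{good} if its image represents an element of $N(L)$, where $L$ is the leaf containing that image. We have to show that $\partial D^2$ is good.

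Let $\Gamma$ be a contour, mapped into a leaf $L$. Take $K\subset L$ with $h(\Gamma)\subset\Int K$, and write $\varphi^{-1}\circ h=(\pi,u)$ near $\Gamma$. For small $\delta>0$, the component $W$ of $\{|u|\le\delta\}$ containing $\Gamma$ is a compact surface. It is a union of contours, has no critical point outside $\Gamma$, and shrinks to $\Gamma$ as $\delta\to0$. By the hypothesis, a regular contour $c\subset W$ is good if and only if $\pi(c)$ represents an element of $N(L)$. This has two consequences.
\begin{itemize}
\item[(1)] If $\Gamma$ is regular, the nearby contours are good exactly when $\Gamma$ is.
\item[(2)] If all boundary circles of $W$ except possibly one are good, then all are good, since their sum vanishes in $H_1(W)$.
\end{itemize}

Choose disjoint neighborhoods $W\subset\Int D^2$ of the nonregular contours. The closure of the rest of $D^2$ is foliated by regular contours, so it is a finite union of annuli. By (1), in each annulus either all contours are good or none is. We have cut $D^2$ along finitely many disjoint circles into regions, in each of which the outer boundary circle is good if all the inner ones are. This includes regions with no inner circle. By induction from the innermost regions, $\partial D^2$ is good. As loops generate $H_1$, the lemma follows.
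\end{proof}

\begin{Prop}\label{obst}
Let $\F$ be a codimension $1$ closed smooth foliation on $\R^3$.
\begin{itemize}
\item[(1)] Some leaf of $\F$ has a planar end.
\item[(2)] If all leaves have the same finite genus $g$, then $g=0$.
\end{itemize}
\end{Prop}

\begin{proof}
(1) Suppose that no leaf has a planar end. We check the hypothesis of Lemma \ref{nov} for $N(L)=0$. Represent $z\in H_1(K)$ by a closed $1$-dimensional submanifold $c\subset\Int K$, and let $c_s\subset L_s$ be its pushed copy. Then $z_s=0$ if and only if $c_s$ is the boundary of a compact subsurface $W_s\subset L_s$. This subsurface is unique, because $L_s$ is connected and noncompact. It may be disconnected; by the genus of a disconnected surface we mean the sum over its components.

Put $O=\{s\mid z_s=0\}$. By pushing a compact connected subsurface that contains $W_s$, we see that $O$ is open and that the genus of $W_s$ is locally constant on $O$. Suppose that $O$ is neither empty nor the whole interval. Then some component $O'$ of $O$ has an endpoint $s_0\in(-\varepsilon,\varepsilon)-O$. Let $G$ be the genus of $W_s$ for $s\in O'$.

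Each loop in $L_{s_0}$ can be pushed into some $L_s$ with $s\in O'$, so its intersection number with $c_{s_0}$ is even. Hence $c_{s_0}$ divides $L_{s_0}$ into two subsurfaces $W'$ and $W''$, each with boundary $c_{s_0}$. Neither is compact, because $s_0\notin O$. So each contains a neighborhood of an end of $L_{s_0}$, and therefore has infinite genus.

Choose a compact connected subsurface $K'\subset L_{s_0}$ with $c_{s_0}\subset\Int K'$, such that both $K'\cap W'$ and $K'\cap W''$ have genus greater than $G$. Push $K'$ into $L_s$ with $s\in O'$. Since $K'$ is connected, its division into two sides along $c_{s_0}$ is unique up to order. Thus $W_s$ contains a copy of $K'\cap W'$ or of $K'\cap W''$, which is impossible.

Lemma \ref{nov} now gives $H_1(L)=0$ for every leaf. But every leaf is noncompact and has no planar end, so it has infinite genus. This is a contradiction.

(2) Let $N(L)$ be the radical of the intersection form on $H_1(L)$. This form has rank $2g$. If $K'\subset L$ is a compact connected subsurface of genus $g$, then $H_1(L)$ is spanned by $N(L)$ and the image of $H_1(K')$. So a class in $H_1(K')$ maps into $N(L)$ if and only if it lies in the radical of $H_1(K')$.

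Given a product neighborhood, a class $z$ and a parameter $s_0$, choose such a $K'\subset L_{s_0}$ containing the pushed copy of $K$. For $s$ near $s_0$, the pushed copy of $K'$ carries the full genus of $L_s$. Hence the condition $z_s\in N(L_s)$ does not depend on $s$ near $s_0$. By Lemma \ref{nov}, the intersection form of each leaf vanishes. Thus $g=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{uni}]
Since $\B^3$ is diffeomorphic to $\R^3$, the orientability of closed leaves and Proposition \ref{obst} show that (a) implies (b). We proved in \S4 that (b) implies (c). The fibers in (c) form a foliation as in (a).
\end{proof}

The closedness of the leaves was essential in this section, and we leave the following open.

\begin{xque}
Is there a uni-leaf foliation on $\B^3$, necessarily not closed, whose leaves are punctured tori or Loch Ness monsters?
\end{xque}

\section{Higher dimensions and codimensions}

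\begin{Thm}\label{dom}
Let $n\ge2$, and let $D$ be a nonempty connected open subset of $\R^{n-1}$. There is a real analytic submersion of $\B^n$ onto $\R$ all of whose fibers are complete and diffeomorphic to $D$.
\end{Thm}

\begin{proof}
Up to diffeomorphism, $D$ is bounded and contains the origin. The set $\Omega$ from the genus $0$ case in \S4 is then defined in the same way, and it is diffeomorphic to $\R^n$ by Lemma \ref{vert}. Apply Proposition \ref{complete} to its last coordinate.
\end{proof}

\begin{Thm}
Let $q$ be a positive integer.
\begin{itemize}
\item[(1)] Let $L$ be a surface satisfying Theorem {\rm\ref{uni}(b)} or a domain as in Theorem {\rm\ref{dom}}, and put $p=\dim L$. Then $\B^{p+q}$ has a codimension $q$ complete closed real analytic foliation all of whose leaves are diffeomorphic to $L$.
\item[(2)] The ball $\B^{2+q}$ has a codimension $q$ complete closed real analytic foliation in which every connected open orientable surface occurs as a leaf.
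\end{itemize}
\end{Thm}

\begin{proof}
Let $f:\B^{p+1}\to\R$ be the submersion given by Theorem \ref{uni}, \ref{dom} or \ref{all}, with $p=2$ in the last case. Apply Proposition \ref{complete} to $f\times\mathrm{id}:\B^{p+1}\times\R^{q-1}\to\R^q$.
\end{proof}

\end{document}
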